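\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\usepackage{url}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Exact density of states and origin of the Boson peak in randomly wired two-dimensional scalar spring networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boson peak (BP) of two-dimensional scalar spring networks has been attributed, on numerical grounds, to fluctuations of the coordination number. We calculate the vibrational density of states (DOS) of networks in which springs of finite range are wired at random between cells of \(n\) nodes, and prove that the result is exact as \(n\to\infty\). Coordination numbers and spring strengths may both fluctuate. If their smallest values are \(z\ge3\) and \(t_0>0\), the BP sets in at \(\omega_*=\sqrt{t_0}\,(\sqrt{z-1}-1)\). Below \(\omega_*\) the DOS is that of a single sound branch, whose dispersion and speed we determine. When neither quantity fluctuates the BP is still present, and we obtain its position, height and shape in closed form. A separate construction changes the coordination fluctuations of any given network at will without changing the spectrum in its band. These fluctuations are therefore neither necessary nor sufficient for a BP.
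\end{abstract}

\maketitle

\section{Introduction}
Since the measurements of Zeller and Pohl\cite{zeller}, glasses have been known to store more heat at low temperature than Debye's theory predicts from their sound speeds. The related excess of modes appears as a maximum of the reduced density of states (DOS) \(g(\omega)/g_D(\omega)\), the Boson peak (BP). It has been ascribed to anharmonic soft modes\cite{gurevich}, fluctuating elasticity\cite{schirmacher}, weak connectivity\cite{degiuli} and broken local inversion symmetry\cite{milkus}. Exact calculations that could decide between such proposals are scarce. Effective medium and self-consistent theories contain both sound waves and a BP, but they are approximations\cite{schirmacher,degiuli,vogel,mizuno}. Mean-field models can be solved\cite{franz,benetti,pernici}, but without space they have no Debye level with which to compare the DOS.

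Jiang recently reduced the question to a scalar network in two dimensions\cite{jiang1}. In his numerical spectra a BP appeared when the coordination numbers fluctuated, and did not appear when only the spring strengths did. He concluded that coordination fluctuations are its origin, and asked for an analytical theory that locates the peak in terms of a few parameters. A sequel used Weyl's inequalities to find the direction in which missing or added springs move the eigenvalues\cite{jiang2}. The position and height of the peak remained undetermined.

In this work, we give such a theory for a family of two-dimensional networks with a control parameter \(n\), in the spirit of the \(M\)-layer construction\cite{altieri}. The coordination stays finite as \(n\) grows, and the disorder need not be weak. We derive Debye's law, the sound dispersion and the BP from the same dynamical matrix. The BP turns out to be the lower part of a band of internal modes, which exists even when nothing but the wiring is random. We then show, with no limit taken, that coordination fluctuations and the low frequency spectrum can be prescribed independently.

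Several ingredients are known. The band of a regular tree is due to Kesten and McKay\cite{kesten}, and has been used as a mean-field vibrational DOS\cite{pernici}. Kawamoto and Kabashima obtained the isolated eigenvalue of a regular graph with two blocks, and its threshold, by the replica method\cite{kawamoto}. Our Eq.~(\ref{disp}) has the same form. We exclude further low modes by a bound of Friedman's type\cite{friedman}, proved with the polynomial method of Ref.~\cite{cgtv}, which has also been applied to regular block models\cite{drbm}. What we add is the DOS of a spatially infinite network at the scale of the Debye level, including both kinds of fluctuation.

\section{Model construction}
We take \(L\times L\) unit cells with periodic boundaries and put \(n\) nodes of unit mass in each cell. As in Ref.~\cite{jiang1}, the dynamical matrix is \(H_{ij}=-t_{ij}\) for \(i\ne j\) and \(H_{ii}=\sum_{j\ne i}t_{ij}\). The range of the springs is set by a distribution \(w(\bm r)\) on finitely many lattice vectors, with rational weights and the symmetry of the square. We write
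\begin{equation}
\phi(\bm k)=\sum_{\bm r}w(\bm r)\cos(\bm k\cdot\bm r)=1-\tfrac12\ell^2k^2+O(k^4),
\end{equation}
and assume that \(\min\phi=0\) and that \(\phi=1\) only at the centre of the Brillouin zone. An example is \(\phi=\frac12+\frac14(\cos k_1+\cos k_2)\), for which every spring stays in its cell or joins adjacent cells.

Each node carries some attachment points, called stubs. If every cell has \(M\) stubs, we lay \(Mw(\bm r)/2\) springs from cell \(\bm x\) to cell \(\bm x+\bm r\), for all \(\bm x\) and \(\bm r\). Every cell then contains \(M\) spring ends. They are attached to its stubs by a uniformly random bijection, independently in different cells. Parallel springs add, and a spring from a node to itself exerts no force. These accidents affect a fraction \(O(1/n)\) of the nodes.

In the first situation every node has \(z\ge3\) stubs and every spring has strength \(1\). Neither factor considered in Ref.~\cite{jiang1} fluctuates. We call these springs basic, and set \(b=z-1\).

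In the second situation both factors fluctuate. In each cell a rational fraction \(p_j\) of the nodes receives \(j-z\) extra stubs, where \(z\le j\le z_1\) and \(p_z>0\). The extra stubs are wired among themselves by the same rule, independently of the basic springs. The coordination number thus has distribution \(p_j\), with minimum \(z\) and mean \(\bar z\). All strengths are drawn independently from one distribution, whose support has endpoints \(0<t_0\le t_1<\infty\). With \(\Gamma=t_1z_1\), the spectrum lies in \([0,2\Gamma]\). The first situation is a special case of the second. Throughout, \(n\) is a multiple of a fixed \(n_0\) that makes all counts integers.

Let \(N(E)\) be the mean number of eigenvalues below \(E=\omega^2\) per cell, and let \(g(\omega)=dN/d\omega\). For sound speed \(c\), Debye's law reads
\begin{equation}
N_D(E)=\frac{E}{4\pi c^2},\qquad g_D(\omega)=\frac{\omega}{2\pi c^2}.
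\end{equation}
We let \(n,L\to\infty\) at fixed frequency, at any relative rate, so the thermodynamic limit may be taken first. Convergence of \(g\) means convergence of its integral over fixed frequency bins. By the \emph{Gaussian limit} we mean that, afterwards, \(w\) is replaced by its \(m\)-fold convolution and \(m\to\infty\).

The neighbourhood of a random node is easy to describe. Each stub meets a uniformly chosen unused spring end, and the far end meets a uniformly chosen unused stub. To any fixed depth, and up to an error \(O(1/n)\) in probability, we therefore see a random tree \(T\) whose spring vectors are independent with distribution \(w\). Its root \(o\), and every node reached by a basic spring, has coordination \(j\) with probability \(p_j\). For a node reached by an extra spring the probability is proportional to \((j-z)p_j\). The neighbourhoods of two random nodes of one cell are independent, up to the same error. These errors are uniform in \(L\).

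We denote by \(H_T\) the dynamical matrix of \(T\), and by \(N_T(E)\) its mean spectral weight below \(E\) at the root. Let \(X_\tau\) be the walk on \(T\) that starts at \(o\) and crosses each spring at rate \(t_{ij}\), and let \(|i|\) be the number of springs between \(o\) and \(i\). Brackets \(\langle\cdot\rangle\) average over all randomness.

\section{Results and discussion}
The first situation can be solved in closed form.

\begin{theorem}
Consider the first situation and put \(\omega_*=\sqrt b-1\).

(a) For \(0<\omega<\omega_*\), \(N(\omega^2)\) converges to the fraction of the Brillouin zone in which \(\phi(\bm k)>1/\sqrt b\) and \(\omega_{\bm k}<\omega\), where
\begin{equation}
\omega_{\bm k}^2=z-b\,\phi(\bm k)-\frac1{\phi(\bm k)}.
\label{disp}
\end{equation}
The limit obeys Debye's law as \(\omega\to0\), with \(c^2=(z-2)\ell^2/2\). In the Gaussian limit,
\begin{equation}
\frac{g}{g_D}\to\frac{z-2}{\sqrt{(z-\omega^2)^2-4b}},\qquad 0<\omega<\omega_*.
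\label{flank}
\end{equation}

(b) In the band \(\sqrt b-1<\omega<\sqrt b+1\),
\begin{equation}
\frac1n\,\frac{g}{g_D}\to\ell^2\,\frac{z(z-2)\,u}{(z-2)^2+u^2},\qquad u=\sqrt{4b-(z-\omega^2)^2}.
\label{shape}
\end{equation}
\end{theorem}

The right side of Eq.~(\ref{shape}) is largest at \(u=z-2\), a value that is reached when \(z\le6\). The reduced DOS therefore has a peak with position and height
\begin{equation}
\omega_{BP}^2=z-\sqrt{8(z-1)-z^2},\qquad \frac{g}{g_D}\simeq\frac{z\,n\ell^2}{2}.
\label{peak}
\end{equation}
For \(z=3\) the onset is at \(\omega_*\approx0.41\) and the peak at \(\omega_{BP}\approx0.60\), about a quarter of the top frequency of the band. For \(z=4\) the values are \(0.73\) and \(1.08\). The band is symmetric about \(\omega^2=z\), so there is an equal maximum at high frequency. For \(z\ge7\) the two merge and no separate low frequency peak remains.

The next result shows what the two kinds of fluctuation change.

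\begin{theorem}
Consider the second situation and put
\begin{equation}
E_*=\omega_*^2=t_0(\sqrt{z-1}-1)^2,\qquad
\lambda(s)=-\lim_{\tau\to\infty}\frac1\tau\ln\big\langle s^{|X_\tau|}\big\rangle\quad(0\le s\le1).
\end{equation}

(a) \(N(E)/n\to N_T(E)\) wherever \(N_T\) is continuous, and \(N_T(E)>0\) if and only if \(E>E_*\).

(b) For \(0<E<E_*\) the modes are counted by the single branch \(\omega_{\bm k}^2=\lambda(\phi(\bm k))\):
\begin{equation}
N(E)\to\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\,\mathbf 1\{\lambda(\phi(\bm k))<E\}.
\label{count}
\end{equation}

(c) This limit obeys Debye's law as \(E\to0\), with \(c^2=v\ell^2/2\). Here \(v=\lim_{\tau\to\infty}\langle|X_\tau|\rangle/\tau\), and
\begin{equation}
t_0(\bar z-2)\le v\le t_1(\bar z-2).
\label{speed}
\end{equation}

(d) In the Gaussian limit, \(g/g_D\) is nondecreasing on \((0,\omega_*)\) and is at least \(1+\omega^2/(2\Gamma)\).
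\end{theorem}

The number of modes per cell thus changes from order \(1\) to order \(n\) at \(\omega_*\). This onset depends only on the smallest coordination number and the weakest spring. For equal springs, the Debye level depends on the coordination numbers only through their mean. Their variance enters neither quantity.

\textit{Mechanism.} Let \(J\) map a function \(f(\bm x)\) of the cells to the displacement equal to \(f(\bm x)/\sqrt n\) on each node of cell \(\bm x\). Put \(P=JJ^{\mathsf T}\) and \(Q=1-P\). The restriction \(H_Q\) of \(QHQ\) to the range of \(Q\) describes the internal modes, which remain when the centre of mass of every cell is pinned. We write \(\tr Y=L^{-2}\langle\Tr Y\rangle\). The Appendix proves that, for every \(E_1<E_*\),
\begin{equation}
\tr\mathbf 1\{H_Q<E_1\}\le C/n,
\label{gap}
\end{equation}
with \(C\) independent of \(n\) and \(L\). The branching of the network keeps the \(n-1\) internal modes of a cell above \(\omega_*\), where they form the BP. The one remaining coordinate per cell carries the sound. We now prove the theorems from Eq.~(\ref{gap}).

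\textit{The band.} The tree description gives \(\tr H^j/n\to\langle(H_T^j)_{oo}\rangle\) for every \(j\), and hence the convergence in Theorem 2(a). Pinning imposes one constraint per cell, so interlacing and Eq.~(\ref{gap}) give \(N(E)\le1+C/n\) for \(E<E_*\). Thus \(N_T\) vanishes up to \(E_*\).

For \(E>E_*\) we use Lifshitz's argument of rare regions. The spectrum of the \(z\)-regular tree with unit springs starts at \((\sqrt b-1)^2\)\cite{kesten}. For small \(\epsilon>0\) that tree therefore has a finitely supported displacement with Rayleigh quotient below \(E/(t_0+\epsilon)\). Choose a ball containing its support and the adjacent nodes. A positive fraction of the nodes of our network are centres of such a regular ball, with all springs weaker than \(t_0+\epsilon\). Since the coordination is bounded, a fixed proportion of these balls can be chosen disjoint. The min-max principle gives \(N_T(E)>0\), which proves Theorem 2(a).

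\textit{Response to a plane wave.} Let \(W\) be convolution by \(w\) on the cells. Its eigenvalues are \(\phi(\bm k)\). For \(L^2\times L^2\) matrices, write \(Y\approx Y'\) if \(\tr[(Y-Y')^{\mathsf T}(Y-Y')]\to0\) as \(n\to\infty\), uniformly in \(L\). This relation is preserved by sums and products of matrices of bounded norm. We have
\begin{equation}
J^{\mathsf T}H^jJ\approx m_j(W),\qquad m_j(s)=\Big\langle\sum_{i\in T}(H_T^j)_{oi}\,s^{|i|}\Big\rangle.
\label{moments}
\end{equation}
Indeed, each entry on the left is the average, over the nodes of one cell, of a bounded function of their neighbourhoods. The cell of a tree node \(i\) is reached by \(|i|\) independent steps drawn from \(w\). The mean of the entry is therefore that of \(m_j(W)\) up to \(O(1/n)\), and its variance is \(O(1/n)\). Each row has a bounded number of entries that can be nonzero, so Eq.~(\ref{moments}) follows.

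In particular, the mean spectral measure of \(H\) in a plane wave converges to the probability measure \(\nu_s\) with moments \(m_j(s)\), where \(s=\phi(\bm k)\). This is the dynamic structure factor in the variable \(E\). Summing the exponential series gives \(\int e^{-\tau E}d\nu_s=\langle s^{|X_\tau|}\rangle\). Hence \(\lambda(s)\) exists and is the lowest point of the support of \(\nu_s\). By part (a), \(\lambda(0)=E_*\).

For \(E<0\) define the Green's function \(G\) and its inverse \(F\) by
\begin{equation}
G(s,E)=\int\frac{d\nu_s(E')}{E'-E},\qquad
F(s,E)=\frac1{G(s,E)}=m_1(s)-E-\int\frac{d\sigma_s(E')}{E'-E}.
\label{F}
\end{equation}
The last form is the Schur complement formula for multiplication by \(E'\) in \(L^2(\nu_s)\), relative to the constant function. It defines a positive measure \(\sigma_s\) on \([0,2\Gamma]\). Expanding \(Q=1-JJ^{\mathsf T}\) expresses \(J^{\mathsf T}HQH_Q^jQHJ\) as a polynomial in the matrices \(J^{\mathsf T}H^iJ\). The same polynomial in the \(m_i(s)\) is the \(j\)th moment of \(\sigma_s\). By uniform polynomial approximation, for every continuous \(f\),
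\begin{equation}
J^{\mathsf T}HQ\,f(H_Q)\,QHJ\approx\Sigma_f(W),\qquad\Sigma_f(s)=\int f\,d\sigma_s,
\label{self}
\end{equation}
and \(\Sigma_f\) is continuous.

Take \(0\le f\le1\) vanishing above some \(E_1<E_*\). By Eq.~(\ref{gap}), \(\tr\) of the left side is \(O(1/n)\). The nonnegative function \(\Sigma_f(\phi(\bm k))\) must then vanish at all allowed wave vectors for every \(L\), and so everywhere. Thus no \(\sigma_s\) has weight below \(E_*\), and \(F\) continues analytically to \(E<E_*\), with \(\partial_EF\le-1\). Below \(E_*\), the measure \(\nu_s\) therefore consists of at most one sharp line, at the zero of \(F\). Consequently
\begin{equation}
F(s,E)\ \text{has the sign of}\ \lambda(s)-E\qquad(E<E_*).
\label{sign}
\end{equation}

By H\"older's inequality, the nondecreasing function \(\theta\mapsto\lambda(e^{-\theta})\) is concave. It tends to \(0\) as \(\theta\to0\) and to \(E_*\) as \(\theta\to\infty\), by Eq.~(\ref{sign}) and the continuity of \(F\) in \(s\). It therefore takes each value \(E\in(0,E_*)\) at exactly one point \(\Theta(E)\), and \(\Theta\) is convex.

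\textit{Counting the low modes.} Fix \(0<E<E_1<E_*\), and raise all eigenvalues of the block \(H_Q\) that are below \(E_1\) to \(E_1\). By Eq.~(\ref{gap}) and the rank inequality, this changes \(N(E)\) by at most \(C/n\). The modified block exceeds \(E\). By Sylvester's law of inertia, the number of eigenvalues below \(E\) is now the number of negative eigenvalues of the Schur complement
\begin{equation}
J^{\mathsf T}HJ-E-J^{\mathsf T}HQ\,f(H_Q)\,QHJ,\qquad f(E')=\frac1{\max(E',E_1)-E}.
\end{equation}
By Eqs.~(\ref{moments}) and (\ref{self}), this matrix is \(\approx F(W,E)\). The Hoffman--Wielandt inequality shows that its mean eigenvalue distribution converges to the distribution of \(F(\phi(\bm k),E)\) over the zone. That function vanishes only on the level set \(\phi=e^{-\Theta(E)}\), which has zero area. Equation~(\ref{sign}) now gives Theorem 2(b).

\textit{Sound speed.} At \(s=1\) we have \(\nu_1=\delta_0\) and \(\sigma_1=0\). The moments of \(\sigma_s\) are polynomials in \(s\), so the positive measures \(\sigma_s/(1-s)\) on \([E_*,2\Gamma]\) converge as \(s\to1\). Also \(m_1(s)=(1-s)\langle(H_T)_{oo}\rangle\). Hence
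\begin{equation}
F(s,E)=-E+(1-s)V(s,E),
\end{equation}
with \(V\) continuous for \(0\le s\le1\) and \(E<E_*\). It follows that \(\lambda(s)/(1-s)\to V(1,0)\). For \(\alpha>0\), differentiating \(\int_0^\infty e^{-\alpha\tau}\langle s^{|X_\tau|}\rangle d\tau=1/F(s,-\alpha)\) at \(s=1\) gives
\begin{equation}
V(1,-\alpha)=\alpha^2\int_0^\infty e^{-\alpha\tau}\langle|X_\tau|\rangle\,d\tau.
\end{equation}
Thus \(V(1,0)=v\), provided that the limit defining \(v\) exists.

To evaluate it we use the identity \(\langle\sum_if(o,i)\rangle=\langle\sum_if(i,o)\rangle\) for functions of the tree with two marked nodes. It holds for every local limit of finite networks with a uniform root\cite{aldous}. The heat kernel is symmetric, so we may exchange the starting point and the position of the walker:
\begin{equation}
\frac{d\langle|X_\tau|\rangle}{d\tau}
=\Big\langle\sum_i(e^{-\tau H_T})_{oi}\sum_{j\sim i}t_{ij}(|j|-|i|)\Big\rangle
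=\Big\langle\sum_{j\sim o}t_{oj}\,[1-2h_{oj}(\tau)]\Big\rangle.
\end{equation}
Here \(h_{oj}(\tau)\) is the probability that the walk from \(o\) is on the \(j\) side of the spring \(oj\) at time \(\tau\). The walk is transient, because \(T\) contains a \(z\)-regular tree with springs at least \(t_0\). Hence \(h_{oj}(\tau)\) has a limit \(h_{oj}\), and \(\sum_jh_{oj}=1\). Exchanging \(o\) and \(j\) in half of the term \(2h_{oj}\), we find
\begin{equation}
v=\Big\langle\sum_{j\sim o}t_{oj}(1-h_{oj}-h_{jo})\Big\rangle,\qquad
\Big\langle\sum_{j\sim o}(1-h_{oj}-h_{jo})\Big\rangle=\bar z-2.
\label{v}
\end{equation}
A walk from \(o\) that ends on the \(j\) side must pass through \(j\), so \(h_{oj}\le1-h_{jo}\). All terms in Eq.~(\ref{v}) are therefore nonnegative, and Eq.~(\ref{speed}) follows. Since \(\lambda(\phi(\bm k))\sim v\ell^2k^2/2\), Eq.~(\ref{count}) gives Theorem 2(c). The factor \(\bar z-2\) is that of the phantom theory of rubber\cite{phantom}, and Eq.~(\ref{v}) is a continuous-time counterpart of known speed formulas on random trees\cite{speed}.

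\textit{Excess below the onset.} After \(m\)-fold convolution of \(w\), Eq.~(\ref{count}) is the fraction of the zone in which the original \(\phi\) exceeds \(e^{-\Theta(E)/m}\). This fraction is asymptotic to \(\Theta(E)/(2\pi m\ell^2)\), while \(c^2\) is multiplied by \(m\). In the Gaussian limit, therefore,
\begin{equation}
g/g_D\to v\,\Theta'(\omega^2),
\label{gauss}
\end{equation}
which is nondecreasing because \(\Theta\) is convex.

Now let the walk attempt its jumps at the rings of a Poisson clock of rate \(\Gamma\). After \(j\) rings its mean distance is \(vj/\Gamma+o(j)\), since the number of rings up to time \(j/\Gamma\) differs from \(j\) by \(O(\sqrt j)\) on average. Jensen's inequality at fixed \(j\) gives \(\lambda(e^{-\theta})\le\Gamma(1-e^{-v\theta/\Gamma})\). Hence \(v\Theta(E)\ge-\Gamma\ln(1-E/\Gamma)\ge E+E^2/(2\Gamma)\). Convexity gives \(\Theta'\ge\Theta/E\), and Theorem 2(d) follows.

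\textit{Closed form.} In the first situation \(T\) is the regular tree. Write \(z-E=1/\zeta+b\zeta\), so that the disc \(|\zeta|<1/\sqrt b\) corresponds to complex \(E\) outside the band. Substitution verifies that \((H_T-E)^{-1}_{oi}=\zeta^{|i|+1}/(1-\zeta^2)\). There are \(zb^{j-1}\) nodes at distance \(j\ge1\). Summing for \(E<0\) and continuing analytically,
\begin{equation}
G(s,E)=\frac{\zeta}{1-\zeta^2}\,\frac{1+s\zeta}{1-bs\zeta}
=\frac{(1-s^2)\,G(0,E)-s}{1-(z-E)s+bs^2}.
\label{G}
\end{equation}
The only possible pole in the disc is \(\zeta=1/(bs)\). It lies there exactly when \(s>1/\sqrt b\), and then \(\lambda(s)=z-bs-1/s\). This gives Eq.~(\ref{disp}). It also gives \(\Theta'=(bs-1/s)^{-1}=[(z-E)^2-4b]^{-1/2}\), so Eq.~(\ref{gauss}) with \(v=z-2\) becomes Eq.~(\ref{flank}). The imaginary part of \(G(0,E)\) on the band yields the Kesten--McKay density
\begin{equation}
\rho(E)=N_T'(E)=\frac{z\,u}{2\pi[(z-2)^2+u^2]}.
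\end{equation}
Multiplying by \(4\pi c^2\) gives Eq.~(\ref{shape}), and Theorem 1 is proved.

Equation~(\ref{G}) also shows how the sound meets the BP. The weight of the sound line is the residue \(z(bs^2-1)/(b^2s^2-1)\), which falls from \(1\) to \(0\) exactly as \(\omega_{\bm k}\) reaches \(\omega_*\). At small \(k\) the rest of the structure factor is \(\ell^2k^2\rho(E)/E\) to leading order. Its position does not depend on \(k\), like that of the flat band discussed for glasses in Ref.~\cite{mizuno}.

\textit{Arbitrary networks.} One may suspect that coordination fluctuations lose their role only because \(n\) is large. The following statement involves no limit and applies to the very networks of Ref.~\cite{jiang1}.

\begin{theorem}
Take a finite network with coordination numbers \(z_i\le\Delta\) and strengths at most \(1\), so that its spectrum lies in \([0,2\Delta]\). Choose any integers \(0\le d_i\le\Delta\). There is a network in which node \(i\) is replaced by \(6\Delta+2\) nodes of coordination \(5\Delta+1+d_i\), and whose eigenvalues in \([0,2\Delta]\) are exactly the original ones, with multiplicities. If all original springs have strength \(1\), so do all new ones.
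\end{theorem}

The proof uses the standard device of an equitable partition\cite{godsil}. Take \(m=6\Delta+2\) copies of the network. Join the copies of node \(i\) pairwise by unit springs, omitting the edges of a \(y_i\)-regular graph, where \(y_i=z_i+\Delta-d_i\le2\Delta\). Such a graph exists because \(m\) is even and \(y_i<m\). The new coordination is \(z_i+m-1-y_i=5\Delta+1+d_i\). Displacements that agree in all copies form an invariant subspace, on which the dynamical matrix is the original one. In the orthogonal complement, the displacements of the copies of each node sum to zero. There the complete graphs contribute \(m\) to the Rayleigh quotient, the omitted edges subtract at most \(4\Delta\), and the original springs contribute a nonnegative amount. All remaining eigenvalues are thus at least \(2\Delta+2\), as required.

Apply Theorem 3 with \(d_i=0\) to the equal-spring networks of Ref.~\cite{jiang1}. Their BP is reproduced mode by mode in a network with constant coordination and identical springs. Conversely, apply it to the square crystal, with \(d_i\) equal to the coordination numbers of one of those disordered networks. The result has the same coordination fluctuations, site by site, about a larger mean. Yet its spectrum is that of the crystal up to the top of the crystal's band.

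\textit{Relation to the numerical results.} The cutoff rule of Ref.~\cite{jiang1} changes the mean coordination as well as its variance. There, nodes are displaced by \(\delta\) in directions \(\theta_i\), and springs longer than \(1+\delta\) are removed. As \(\delta\to0\), a horizontal spring is removed when \(\cos\theta_j-\cos\theta_i>1\). The probability of this event is the fraction of \([-\pi,\pi]^2\) in which \(\cos k_1+\cos k_2>1\). By convexity of \(\cos\sqrt x\) on \([0,\pi^2]\), that region lies between the discs of radii \(\sqrt2\pi/3\) and \(\pi/2\). The mean coordination therefore tends to a value between \(3.21\) and \(3.31\), rather than to \(4\). The reported peak at \(\omega\approx0.5\) is also close to our value for \(z=3\). This suggests that the lowered coordination matters in those data, but it is not a derivation of that peak.

Theorems 1 and 2 require large \(n\), coordination at least \(3\), and a frequency that is fixed as \(n\) grows. They do not describe Rayleigh damping or rare soft modes, which vanish in this limit. They also do not locate the peak in networks with one node per cell, or treat vector displacements.

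\section{Conclusion}
We have obtained the DOS of randomly wired two-dimensional scalar networks exactly in the limit of many nodes per cell. One sound branch accounts for the modes below a sharp frequency \(\omega_*\), and a band of internal modes begins there. The onset is fixed by the smallest coordination number and the weakest spring. For equal springs of a given range, the Debye level is fixed by the mean coordination. With constant coordination \(3\le z\le6\) and identical springs there is a BP, whose position and height are given by Eq.~(\ref{peak}). Together with Theorem 3, this shows that coordination fluctuations are neither necessary nor sufficient for a BP in scalar networks. In the solved family, its origin is the branching of the network.

\noindent\textit{Data Availability} -- This work is analytical, and no data were generated.

\appendix
\section{Proof of Eq.~(\ref{gap})}
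Let \(A\) be the adjacency matrix of the basic springs, with a spring from a node to itself counted twice. Let \(B\) be the restriction of \(QAQ\) to the range of \(Q\). Since \(H_Q\ge t_0(z-B)\), it suffices to prove that
\begin{equation}
\tr\mathbf 1\{B>2\sqrt b+\epsilon\}\le C_\epsilon/n
\label{goal}
\end{equation}
for every \(\epsilon>0\). We follow the method of Ref.~\cite{cgtv}, keeping all constants independent of \(L\). From the main text we use only Eqs.~(\ref{moments}) and (\ref{G}), whose derivations do not involve Eq.~(\ref{gap}).

\textit{Rational dependence on \(n\).} Let \(h\) be a polynomial of degree at most \(q\), with \(q\ge1\), and let \(\|h\|\) be its maximum modulus on \([-z,z]\). Put \(\eta=1/n\) and \(\Phi_h(\eta)=\tr h(B)/n\), so that \(|\Phi_h(1/n)|\le\|h\|\).

For \(1\le p\le q\), expand \(\Tr B^p=\Tr(A-AP)^p\). A term with \(l\) factors \(P\) is \(\pm n^{-l}\) times a number of closed sequences. Each sequence has \(p\) steps along springs and \(l\) jumps within a cell. Group the sequences by their pattern. A pattern records the initial cell, the vector and direction of each spring traversed, the stub numbers \(1,\dots,z\) at its ends, and all coincidences among the nodes and springs visited. Suppose a consistent pattern has \(a_{\bm x}\) distinct nodes and \(e_{\bm x}\) distinct spring ends in cell \(\bm x\), and \(d_{\bm x,\bm r}\) distinct springs laid from \(\bm x\) with vector \(\bm r\). For \(n\ge2q\), its mean number of occurrences is
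\begin{equation}
\frac{\prod_{\bm x}(n)_{a_{\bm x}}\ \prod_{\bm x,\bm r}\big(znw(\bm r)/2\big)_{d_{\bm x,\bm r}}}{\prod_{\bm x}(zn)_{e_{\bm x}}},
\label{pattern}
\end{equation}
where \((n)_a=n(n-1)\cdots(n-a+1)\). The numerator counts the choices of nodes and springs. The denominator is the inverse probability of the prescribed attachments.

Let \(a\) and \(d\le q\) be the total numbers of nodes and springs in the pattern. Then \(\sum e_{\bm x}=2d\), and \(a\le d+\max(l,1)\) because there are at most \(\max(l,1)\) connected pieces. The pattern contributes to \(\Phi_h\) the nonnegative power \(\eta^{1+l+d-a}\), times a polynomial of degree at most \(a+d\), divided by \(\prod_{\bm x}\prod_{j<e_{\bm x}}(1-j\eta/z)\). At most \(2q\) cells are visited, so this denominator divides
\begin{equation}
D(\eta)=\prod_{j=1}^{2q}(1-j\eta/z)^{2q}.
\end{equation}
The term \(p=0\) is proportional to \(1-\eta\). Thus \(D\Phi_h\) is a polynomial of degree at most \(4q^2+3q+1\le8q^2\), whatever the value of \(L\).

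\textit{Uniform expansion.} Put \(\eta_0=1/(256n_0q^4)\). On \([0,\eta_0]\) we have \(\frac12\le D\le1\), and every point is within \(n_0\eta_0^2\) of an allowed value \(1/n\le\eta_0\). Markov's inequality states that a polynomial \(f\) on this interval satisfies \(\max|f'|\le2(\deg f)^2\max|f|/\eta_0\). For \(f=D\Phi_h\) it gives \(\max|f|\le\|h\|+\frac12\max|f|\), and so \(\max|f|\le2\|h\|\). Applying it again to \(f\), \(D\) and their derivatives gives \(|\Phi_h'|\le Cq^8\|h\|\) and \(|\Phi_h''|\le Cq^{16}\|h\|\). With \(\mu_0(h)=\Phi_h(0)\) and \(\mu_1(h)=\Phi_h'(0)\), Taylor's formula yields
\begin{equation}
|\tr h(B)-n\mu_0(h)-\mu_1(h)|\le Cq^{16}\|h\|/n.
\label{master}
\end{equation}
This also holds when \(1/n>\eta_0\), because the left side is at most \((2n+Cq^8)\|h\|\) and then \(n<256n_0q^4\).

The Chebyshev coefficients of a smooth function on \([-z,z]\) decay faster than any power. Applying the bounds term by term extends \(\mu_0\) and \(\mu_1\) to compactly supported distributions. It also extends Eq.~(\ref{master}) to smooth \(h\), with right side \(C_h/n\).

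\textit{Support of \(\mu_0\) and \(\mu_1\).} Fix \(L\), put \(y=1/\zeta+b\zeta\), and read the following identities coefficient by coefficient in \(\zeta\). Let \(A_j\) count the walks of length \(j\) that never immediately retrace a spring. The relations \(A^2=A_2+z\) and \(AA_j=A_{j+1}+bA_{j-1}\) for \(j\ge2\) give
\begin{equation}
R=(y-A)^{-1}=\frac{\zeta}{1-\zeta^2}\sum_{j\ge0}A_j\zeta^j.
\end{equation}
A closed walk of this kind with \(j\ge1\) contains a cycle. Expression (\ref{pattern}) is of order \(n^{a-d}\), so only patterns with exactly one cycle survive as \(n\to\infty\). Such a walk follows a path to the cycle, goes round it \(m\ge1\) times and returns along the path.

The mean number per cell of rooted, oriented cycles of length \(j\) tends to \(b^j[\phi^j]_{\bm k}\), where \([\cdot]_{\bm k}\) is the average over the \(L^2\) wave vectors. Indeed, \(nzb^{j-1}\) walks start in a cell. To leading order each returns to that cell with probability \([\phi^j]_{\bm k}\), and then meets a free stub of its starting node with probability \(b/(zn)\). The attached path gives the factor \(1+(z-2)\sum_{i\ge1}b^{i-1}\zeta^{2i}=(1-\zeta^2)/(1-b\zeta^2)\). Hence
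\begin{equation}
\tr R=\frac{n\zeta}{1-\zeta^2}+\frac{\zeta}{1-b\zeta^2}\sum_{m\ge1}\left[\frac{b\phi\zeta^m}{1-b\phi\zeta^m}\right]_{\bm k}+o(1).
\label{loops}
\end{equation}
For graphs without spatial structure, a cycle correction of this kind was calculated in Ref.~\cite{metz}.

Block inversion gives \(\det(y-B)=\det(y-A)\det(J^{\mathsf T}RJ)\), and therefore
\begin{equation}
\Tr(y-B)^{-1}=\Tr R+\partial_y\ln\det(J^{\mathsf T}RJ).
\end{equation}
Each coefficient of the last term is the trace of a polynomial in the matrices \(J^{\mathsf T}A^jJ\). By Eq.~(\ref{moments}) for the first situation, the mean of that term per cell tends to \([\partial_y\ln G(\phi,z-y)]_{\bm k}\), with \(G\) given by Eq.~(\ref{G}). Since \(\partial_y=-\zeta^2(1-b\zeta^2)^{-1}\partial_\zeta\), the sound pole of \(G\) cancels the term \(m=1\) of Eq.~(\ref{loops}) exactly. The Stieltjes transform of \(\mu_0\) is thus \(\zeta/(1-\zeta^2)\), and that of \(\mu_1\) is
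\begin{equation}
\frac{\zeta}{1-b\zeta^2}\left[\sum_{m\ge2}\frac{b\phi\zeta^m}{1-b\phi\zeta^m}-\frac{\phi\zeta}{1+\phi\zeta}-\frac{1+\zeta^2}{1-\zeta^2}\right]_{\bm k}.
\end{equation}
Both are analytic for \(|\zeta|<1/\sqrt b\), that is, for \(y\) outside \([-2\sqrt b,2\sqrt b]\). A compactly supported distribution is recovered from the jump of its Stieltjes transform across the real axis. So \(\mu_0\) and \(\mu_1\) are supported in that interval, for every \(L\).

Finally, choose a smooth \(h\ge0\) that vanishes near the interval and equals \(1\) above \(2\sqrt b+\epsilon\). Then \(\mu_0(h)=\mu_1(h)=0\), and the smooth form of Eq.~(\ref{master}) gives Eq.~(\ref{goal}).

\begin{thebibliography}{99}
\bibitem{zeller} R. C. Zeller and R. O. Pohl, Phys. Rev. B \textbf{4}, 2029 (1971).
\bibitem{gurevich} V. L. Gurevich, D. A. Parshin, and H. R. Schober, Phys. Rev. B \textbf{67}, 094203 (2003).
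\bibitem{schirmacher} W. Schirmacher, G. Diezemann, and C. Ganter, Phys. Rev. Lett. \textbf{81}, 136 (1998).
\bibitem{degiuli} E. DeGiuli, A. Laversanne-Finot, G. D\"uring, E. Lerner, and M. Wyart, Soft Matter \textbf{10}, 5628 (2014).
\bibitem{milkus} R. Milkus and A. Zaccone, Phys. Rev. B \textbf{93}, 094204 (2016).
\bibitem{vogel} F. Vogel and M. Fuchs, Phys. Rev. Lett. \textbf{130}, 236101 (2023).
\bibitem{mizuno} H. Mizuno and E. Minamitani, arXiv:2601.19118 (2026).
\bibitem{franz} S. Franz, G. Parisi, P. Urbani, and F. Zamponi, Proc. Natl. Acad. Sci. USA \textbf{112}, 14539 (2015).
\bibitem{benetti} F. P. C. Benetti, G. Parisi, F. Pietracaprina, and G. Sicuro, Phys. Rev. E \textbf{97}, 062157 (2018).
\bibitem{pernici} M. Pernici, arXiv:2001.02622 (2020).
\bibitem{jiang1} C. Jiang, \textit{Microscopic origin of Boson peak in two-dimensional scalar spring network}, arXiv:2605.09436 (2026).
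\bibitem{jiang2} C. Jiang, \textit{Weyl's theorem and the theoretical origin of Boson peak in two-dimensional scalar spring network}, arXiv:2610.15318 (2026).
\bibitem{altieri} A. Altieri, M. C. Angelini, C. Lucibello, G. Parisi, F. Ricci-Tersenghi, and T. Rizzo, J. Stat. Mech. (2017) 113303.
\bibitem{kesten} H. Kesten, Trans. Amer. Math. Soc. \textbf{92}, 336 (1959); B. D. McKay, Linear Algebra Appl. \textbf{40}, 203 (1981).
\bibitem{kawamoto} T. Kawamoto and Y. Kabashima, Phys. Rev. E \textbf{91}, 062803 (2015), arXiv:1502.06775.
\bibitem{friedman} J. Friedman, Mem. Amer. Math. Soc. \textbf{195}, no.~910 (2008).
\bibitem{cgtv} C.-F. Chen, J. Garza-Vargas, J. A. Tropp, and R. van Handel, \textit{A new approach to strong convergence}, arXiv:2405.16026.
\bibitem{drbm} \textit{Strong convergence of the degree regular block model by the polynomial method}, arXiv:2612.17118 (2026).
\bibitem{aldous} D. Aldous and R. Lyons, Electron. J. Probab. \textbf{12}, 1454 (2007).
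\bibitem{phantom} H. M. James and E. Guth, J. Chem. Phys. \textbf{11}, 455 (1943); P. J. Flory, Proc. R. Soc. Lond. A \textbf{351}, 351 (1976).
\bibitem{speed} R. Lyons, R. Pemantle, and Y. Peres, Ergodic Theory Dynam. Systems \textbf{15}, 593 (1995); N. Gantert, S. M\"uller, S. Popov, and M. Vachkovskaia, arXiv:1101.2769.
\bibitem{godsil} C. Godsil and G. Royle, \textit{Algebraic Graph Theory} (Springer, 2001), Chap.~9.
\bibitem{metz} F. L. Metz, G. Parisi, and L. Leuzzi, arXiv:1403.2582 (2014).
\end{thebibliography}

\end{document}
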